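\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,a4,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\partial}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Semilinear inverse problems with rough conductivities]{Inverse problems for semilinear elliptic equations below the regularity threshold of the Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
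We consider semilinear elliptic equations with a rough scalar conductivity in dimension $n\ge 3$. For the exponential nonlinearity, and for every power $r>1$ other than $3$ and $5$, we prove that the Dirichlet--to--Neumann map determines both a uniformly elliptic conductivity in $W^{1,p}$, for any $p>1$, and the positive bounded measurable coefficient of the nonlinearity. For the linear equation, uniqueness is known to be false for every $p<2$. Assuming only $H^s$ regularity with $s>1/2$, we also recover a conformally Euclidean metric, as well as the potentials of a nonlinear magnetic Schr\"odinger operator with known conductivity. The proofs rest on the density of products of four solutions, which is established without unique continuation.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Omega\subset\R^n$, $n\ge 3$, be a bounded connected open set with Lipschitz boundary. We write $L^\infty_+(\Omega)$ for the real functions in $L^\infty(\Omega)$ having a positive lower bound. Given $\gamma,q\in L^\infty_+(\Omega)$, consider the problem
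\begin{equation}\label{eq_main}
\begin{cases}
-\div(\gamma\nabla u)+qN(u)=0&\text{in }\Omega,\\
u|_{\p\Omega}=f,
\end{cases}
\end{equation}
where the function $N$ is known and satisfies
\begin{itemize}
\item[($N$)] either $N(t)=e^t$, or $N(t)=|t|^{r-1}t$ with $r>1$, $r\ne 3,5$.
\end{itemize}
If $f$ is the trace of a real function in $H^1(\Omega)\cap L^\infty(\Omega)$, then \eqref{eq_main} has exactly one real solution $u$ in this space, see Appendix \ref{app_well}. The Dirichlet--to--Neumann map is given by
\[
\langle\Lambda_{\gamma,q}f,w|_{\p\Omega}\rangle=\int_\Omega\big(\gamma\nabla u\cdot\nabla w+qN(u)w\big)dx,\quad w\in H^1(\Omega).
\]
We ask whether $\Lambda_{\gamma,q}$ determines $\gamma$ and $q$. If $g$ is the Euclidean metric multiplied by a conformal factor $c\in L^\infty_+(\Omega)$, then the equation $-\Delta_gu+N(u)=0$ is the case
\begin{equation}\label{eq_geom}
\gamma=c^{\frac{n-2}{2}},\quad q=c^{\frac n2}.
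\end{equation}

For $q=0$ we obtain the linear map $\Lambda_\gamma$, and our question is the Calder\'on problem. Uniqueness was proved in \cite{SU} for smooth conductivities, in \cite{HT}, \cite{CR} for $C^1$ and Lipschitz ones, and in \cite{CJLT1}, \cite{CJLT2} for $\gamma\in L^\infty_+\cap W^{1,2}$. Some regularity is necessary, since \cite{OA2} gives two different bounded measurable conductivities in dimension three with the same map $\Lambda_\gamma$. By \cite[Theorem 1.1]{CJLT3}, such pairs exist in $L_+^\infty(\Omega)\cap W^{1,p}(\Omega)$ for every $\Omega$ as above and every $1\le p<2$. Thus $p=2$ is the exact threshold for the linear problem.

The idea that a nonlinearity can make an inverse problem easier comes from \cite{KLU}. It was brought to elliptic equations in \cite{FO}, \cite{LLLS}, to fractional powers in \cite{LLST}, and to the nonlinear magnetic Schr\"odinger equation in \cite{KU}. These papers treat smooth (conformally) transversally anisotropic manifolds, on which the linear problem was open at the time. The smooth linear problem has since been solved on all compact manifolds, in \cite{OA1} for the metric and in \cite{CFKU} for the magnetic Schr\"odinger operator. What remains is the stronger form of the question: can a semilinear term give uniqueness in a class where linear uniqueness is \emph{false}?

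The results known to us on the recovery of the leading coefficient of a scalar semilinear equation, such as those in \cite{LLLS}, \cite{LLST}, \cite{BFPS}, obtain that coefficient by solving the inverse problem for a linearized equation. The low regularity results of \cite{JNS} concern the nonlinearity. Our main result shows that the nonlinearity moves the threshold for the leading coefficient itself.

\begin{thm}\label{thm_main}
Let $N$ satisfy $(N)$, and let $\gamma_j,q_j\in L^\infty_+(\Omega)$, $j=1,2$. Assume that $\gamma_1,\gamma_2\in W^{1,p}(\Omega)$ for some $p>1$. If $\Lambda_{\gamma_1,q_1}=\Lambda_{\gamma_2,q_2}$, then $\gamma_1=\gamma_2$ and $q_1=q_2$ almost everywhere in $\Omega$.
\end{thm}

\begin{rem}
For $1<p<2$, the conductivities of \cite{CJLT3} cannot be told apart by any linear boundary measurement. By Theorem \ref{thm_main} they are told apart by \eqref{eq_main}, however the unknown coefficients $q_j$ are chosen. No smallness or genericity is assumed, and the coefficients need not be known near $\p\Omega$.
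\end{rem}

Most of the argument needs only slightly more than half a derivative. Let $\cH_\gamma$ be the space of complex valued $u\in H^1(\Omega)\cap L^\infty(\Omega)$ such that $\div(\gamma\nabla u)=0$ in $\Omega$.

\begin{thm}\label{thm_Hs}
Let $N$ satisfy $(N)$, and let $\gamma_j,q_j\in L^\infty_+(\Omega)$, $j=1,2$. Assume that $\gamma_1,\gamma_2\in H^s(\Omega)$ for some $s>1/2$. If $\Lambda_{\gamma_1,q_1}=\Lambda_{\gamma_2,q_2}$, then $q_1=q_2$ and $\cH_{\gamma_1}=\cH_{\gamma_2}$. In particular, by \eqref{eq_geom}, the Dirichlet--to--Neumann map of $-\Delta_gu+N(u)=0$ determines the conformal factor in the class $L^\infty_+(\Omega)\cap H^s(\Omega)$.
\end{thm}

For a known conductivity in this class, we can recover general nonlinear potentials of the type considered in \cite{KU}. Let
\begin{equation}\label{eq_AV}
A(x,z)=\sum_{k=2}^\infty A_k(x)z^k,\quad V(x,z)=\sum_{k=3}^\infty V_k(x)z^k,
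\end{equation}
where the series converge, for small $z\in\C$, in $L^\infty(\Omega;\C^n)$ and $L^\infty(\Omega;\C)$. The nonlinear magnetic Schr\"odinger operator is defined by the form
\[
\mathcal B(u,w)=\int_\Omega\Big(\gamma\,(\nabla u+iA(x,u)u)\cdot(\nabla w-iA(x,u)w)+V(x,u)w\Big)dx.
\]
For small $f$ there is a unique small $u\in H^1(\Omega)\cap L^\infty(\Omega)$ with trace $f$ such that $\mathcal B(u,\cdot)$ vanishes on $H^1_0(\Omega)$, see Appendix \ref{app_well}. We set $\langle\Lambda^\gamma_{A,V}f,w|_{\p\Omega}\rangle=\mathcal B(u,w)$.

\begin{thm}\label{thm_magn}
Let $\gamma\in L^\infty_+(\Omega)\cap H^s(\Omega)$, $s>1/2$, and let $A^{(j)}$, $V^{(j)}$, $j=1,2$, be of the form \eqref{eq_AV}. If $\Lambda^\gamma_{A^{(1)},V^{(1)}}=\Lambda^\gamma_{A^{(2)},V^{(2)}}$ near $f=0$, then $A^{(1)}=A^{(2)}$ and $V^{(1)}=V^{(2)}$.
\end{thm}

\begin{rem}
We treat full boundary data and conformally Euclidean metrics only. The cases $p=1$ and $s\le1/2$ are not settled here, and neither are the powers $r=3,5$ when $\gamma$ is unknown. For these two powers the first nonlinear term of $\Lambda_{\gamma,q}$ does not supply the moments of order eight which our proof uses. When $\gamma$ is known, they are covered by Theorem \ref{thm_magn}.
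\end{rem}

All three theorems depend on the following density result and on the construction behind it.

\begin{prop}\label{prop_density}
Let $\gamma\in L^\infty_+(\Omega)\cap H^s(\Omega)$, $s>1/2$.
\begin{itemize}
\item[(i)] The products $u_1u_2u_3u_4$, $u_j\in\cH_\gamma$, span a dense subspace of $L^2(\Omega)$.
\item[(ii)] Let $A\in L^\infty(\Omega;\C^n)$, $V\in L^\infty(\Omega;\C)$, and $\lambda\in\R\setminus\{1\}$. If
\begin{equation}\label{eq_density}
\int_\Omega\Big(A\cdot\big(u_1u_2u_3\nabla u_4+\lambda u_4\nabla(u_1u_2u_3)\big)+Vu_1u_2u_3u_4\Big)dx=0
\end{equation}
for all $u_j\in\cH_\gamma$, then $A=0$ and $V=0$.
\end{itemize}
\end{prop}

Let us describe the proof, which uses neither unique continuation nor Runge approximation. We show that the Carleman estimate at frequency $1/h$ holds on a subspace of codimension $\cO(h^{2s-n}|\log h|)$. A strongly pseudoconvex weight, on the other hand, carries about $h^{1-n}$ almost orthogonal Gaussian wave packets. When $s>1/2$ the packets outnumber the exceptional directions, so most of them are close to exact solutions. We then find four pseudoconvex weights whose sum is strictly concave, which is possible because $n\ge3$. The products of the corresponding solutions form an approximate identity.

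To prove Theorem \ref{thm_Hs}, let $T:\cH_{\gamma_1}\to\cH_{\gamma_2}$ be the map preserving boundary values. The nonlinear data show that $u_1u_2u_3u_4\mapsto Tu_1\,Tu_2\,Tu_3\,Tu_4$ is an isometry between weighted $L^2$ spaces. The linear data show that, apart from few exceptional directions, $T$ almost preserves the exponential growth of our solutions. The isometry is therefore local, and it follows that it is the identity.

Several ingredients are borrowed. The use of solution spaces of controlled codimension for rough conductivities is due to Chen, Jiang, Liu, and Tao \cite{CJLT1}, \cite{CJLT2}, who work with linear weights and pairs of solutions. The smoothed Liouville substitution goes back to \cite{PPU}, and logarithmic weights to \cite{KSU}. Counting small singular values in order to produce peaked solutions is in the spirit of the holomorphic Morse inequalities \cite{De}, \cite{Be}. The passage from $L^{r+1}$ norms to moments is the elementary case of the equimeasurability theorem of \cite{Ru}.

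Section \ref{sec_Carleman} contains the estimates on subspaces of finite codimension, and Section \ref{sec_packets} the construction of solutions from wave packets. Proposition \ref{prop_density} is proved in Section \ref{sec_density}, Theorems \ref{thm_main} and \ref{thm_Hs} in Section \ref{sec_main}, and Theorem \ref{thm_magn} in Section \ref{sec_magn}. Appendix \ref{app_well} treats the direct problems. Appendix \ref{app_diff} gives a pointwise regularity property needed for Theorem \ref{thm_main}.

\section{Carleman estimates on subspaces of finite codimension}\label{sec_Carleman}

In Sections \ref{sec_Carleman}--\ref{sec_density} we let $\gamma\in L^\infty_+(\Omega)\cap H^s(\Omega)$, and we may assume that $1/2<s<1$. By extension and truncation we arrange that $\gamma\in L^\infty_+(\R^n)$ and $\gamma-1\in H^s(\R^n)$. Fix an open ball $B\supset\overline\Omega$ centered at the origin. The parameter $h>0$ is always small, and the dot product on $\C^n$ is bilinear. We write $\|v\|_t=\|\langle hD\rangle^tv\|_{L^2(\R^n)}$, and we let $X$ be the Hilbert space $H^1(B)$ with
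\[
\|v\|_X^2=\|v\|^2_{L^2(B)}+\|h\nabla v\|^2_{L^2(B)}.
\]
Put
\[
D_h=h^{2s-n}|\log h|.
\]
A closed subspace depending on $h$ has \emph{small codimension} if its codimension is $\cO(D_h)$. This property is preserved by finite intersections and by preimages under bounded linear maps.

\begin{defn}
A weight is a function $\varphi\in C^\infty(\R^n;\R)$ such that $|\nabla\varphi|\ge1/2$ and all derivatives of positive order are bounded. It is pseudoconvex if
\begin{equation}\label{eq_pseudo}
\varphi''(x)\zeta\cdot\overline\zeta>0\quad\text{whenever }x\in\overline B,\ \zeta\in\C^n,\ \zeta\cdot\zeta=0,\ \Re\zeta=\nabla\varphi(x).
\end{equation}
\end{defn}

All constants below are uniform over families of weights which satisfy these conditions uniformly.

Let $m=m_h$ be the mollification of $\gamma^{1/2}$ at scale $h$ by a nonnegative kernel. Set
\[
a=\gamma/m^2,\quad\beta=h\nabla m/m,\quad\sigma=|a-1|+|\beta|.
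\]
Then $m$, $1/m$, and $\sigma$ are uniformly bounded. Since $\gamma^{1/2}-1\in H^s(\R^n)$,
\begin{equation}\label{eq_sigma}
\|\sigma\|_{L^2(\R^n)}\le Ch^s.
\end{equation}
For a weight $\varphi$, define
\[
P_\varphi=m^{-1}e^{-\varphi/h}(-h^2\div\gamma\nabla)e^{\varphi/h}m^{-1},\quad P^0_\varphi=e^{-\varphi/h}(-h^2\Delta)e^{\varphi/h}.
\]
Explicitly,
\begin{equation}\label{eq_form}
\langle P_\varphi v,w\rangle=\int a\,\big(h\nabla v+(\nabla\varphi-\beta)v\big)\cdot\big(h\nabla w-(\nabla\varphi+\beta)w\big)dx,
\end{equation}
and $P^0_\varphi$ corresponds to $a=1$, $\beta=0$. The transpose of $P_\varphi$ is $P_{-\varphi}$. The difference $W=P_\varphi-P_\varphi^0$ satisfies
\begin{equation}\label{eq_W}
\|Wv\|_{-1}+\|W^tv\|_{-1}\le C\big\|\sigma(|v|+|h\nabla v|)\big\|_{L^2}.
\end{equation}
We shall also use the Hilbert norm on $H^1(\R^n)$ given by
\[
\tn{v}^2=\|P^0_\varphi v\|_{-1}^2+h\|v\|_1^2.
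\]

By \eqref{eq_form}, $\Re\langle P_\varphi v,\overline v\rangle\ge C^{-1}\|h\nabla v\|_0^2-C\|v\|_0^2$, and likewise for $P_\varphi^0$. Let $\Pi=\chi(hD)$, where $\chi\in C_0^\infty(\R^n;\R)$ is even and equal to $1$ on a sufficiently large ball. Then
\begin{equation}\label{eq_high}
\|v'\|_1\le C\|P_\varphi v'\|_{-1},\quad \|v'\|_1\le C\|P^0_\varphi v'\|_{-1},\quad\text{for }v'=(1-\Pi)v.
\end{equation}

\begin{lem}\label{lem_point}
For $v\in H^1(\R^n)$, $x\in\R^n$, and $|\alpha|\le1$, we have
\[
\|(1-\Pi)v\|_1\le C\tn{v},\qquad |(h\p)^\alpha\Pi v(x)|^2\le Ch^{-n}|\log h|\,\tn{v}^2.
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq_high}, since $\|[P^0_\varphi,\Pi]v\|_{-1}\le Ch\|v\|_1$.

For the second, let $\theta(z)=\theta_0((z-x)/h^{1/2})$, where $\theta_0\in C_0^\infty(\R^n)$ equals $1$ near $0$. The kernel of $\Pi$ decays rapidly at scale $h$, so the contribution of $(1-\theta)v$ is $\cO(h^\infty)\|v\|_0$. Put
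\[
p_x(\xi)=|\xi|^2-|\nabla\varphi(x)|^2-2i\nabla\varphi(x)\cdot\xi.
\]
Freezing the coefficients on $\supp\theta$ and commuting with $\theta$ both cost $\cO(h^{1/2})\|v\|_1$. Hence $\|p_x(hD)(\theta v)\|_{-1}\le C\tn{v}$. By Fourier inversion and the Cauchy--Schwarz inequality,
\[
|(h\p)^\alpha\Pi(\theta v)(x)|^2\le Ch^{-n}\tn{v}^2\int_{\supp\chi}\frac{d\xi}{|p_x(\xi)|^2+h}.
\]
The real and imaginary parts of $p_x$ have uniformly independent differentials on $p_x^{-1}(0)$. Using them as coordinates, we see that the integral is $\cO(|\log h|)$.
\end{proof}

\begin{lem}\label{lem_count}
Let $\varphi$ be a weight and let $\varepsilon>0$. On a subspace of $H^1(\R^n)$ of small codimension we have
\begin{equation}\label{eq_count}
\|P^0_\varphi v\|_{-1}\le C\|P_\varphi v\|_{-1}+\varepsilon h^{1/2}\|v\|_1.
\end{equation}
\end{lem}

\begin{proof}
Let $(v_k)$ be an orthonormal basis for $\tn{\cdot}$. Lemma \ref{lem_point} gives
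\[
\sum_k|(h\p)^\alpha\Pi v_k(x)|^2\le Ch^{-n}|\log h|.
\]
By \eqref{eq_sigma} and \eqref{eq_W}, the operators $W\Pi$ and $W^t\Pi$ from $(H^1,\tn{\cdot})$ to $H^{-1}$ have squared Hilbert--Schmidt norm $\cO(D_h)$. Since $\tn{v}\le C\|v\|_1$, transposition gives the same bound for $\Pi W:H^1\to H^{-1}$. For fixed $\delta>0$, these operators have $\cO(D_h)$ singular values larger than $\delta$. Thus, with $v'=(1-\Pi)v$, the inequalities
\[
\|W\Pi v\|_{-1}\le\delta\tn{v},\quad\|\Pi Wv'\|_{-1}\le\delta\|v'\|_1
\]
hold for $v$ in a subspace of small codimension. We have the identity
\[
P_\varphi v'=(1-\Pi)(P_\varphi v-W\Pi v)+\Pi Wv'-[P^0_\varphi,\Pi]v.
\]
For small $\delta$ it follows from \eqref{eq_high} that
\[
\|v'\|_1\le C\big(\|P_\varphi v\|_{-1}+\delta\tn{v}+h\|v\|_1\big),
\]
with $C$ independent of $\delta$. Since $P^0_\varphi v=P_\varphi v-W\Pi v-Wv'$, the same bound holds for $\|P^0_\varphi v\|_{-1}$. Taking $\delta$ and then $h$ small, we get \eqref{eq_count}.
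\end{proof}

For a pseudoconvex weight, the classical Carleman estimate for the Laplacian states that
\begin{equation}\label{eq_classical}
h^{1/2}\|w\|_1\le C\|P^0_{-\varphi}w\|_{-1},\quad w\in H_0^1(B).
\end{equation}
Indeed, $h^{1/2}\|w\|_2\le C\|P^0_{-\varphi}w\|_0$ for $w$ supported in a slightly larger ball, see \cite[Chapter 28]{Ho}, \cite[Section 7.2]{Zw}. One shifts the Sobolev index by applying this to a cutoff of $\langle hD\rangle^{-1}w$ and absorbing errors of size $\cO(h)\|w\|_1$, as in \cite{ST}. Combining \eqref{eq_classical} with Lemma \ref{lem_count} for the weight $-\varphi$, we obtain the following result.

\begin{prop}\label{prop_Carleman}
Let $\varphi$ be a pseudoconvex weight. On a subspace of $H^1_0(B)$ of small codimension we have $h^{1/2}\|w\|_1\le C\|P_{-\varphi}w\|_{-1}$.
\end{prop}

We now turn to the space of exact solutions,
\[
\cK_\varphi=\{v\in X:P_\varphi v=0\text{ in }B\}.
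\]
If $v\in\cK_\varphi$, then $u=m^{-1}e^{\varphi/h}v$ solves $\div(\gamma\nabla u)=0$ in $B$. Such solutions are continuous and satisfy
\begin{equation}\label{eq_DG}
|u(x)|\le Ch^{-n/2}\|u\|_{L^2(B(x,h))}
\end{equation}
at points $x$ of any fixed compact subset, see \cite[Theorems 8.17 and 8.22]{GT}. In particular, $u|_\Omega\in\cH_\gamma$.

\begin{prop}\label{prop_kernel}
Let $\varphi$ be a pseudoconvex weight.
\begin{itemize}
\item[(i)] On a subspace of $\cK_\varphi$ of small codimension we have
\begin{equation}\label{eq_sup}
\sup_\Omega|v|^2\le Ch^{1-n}|\log h|\,\|v\|_X^2.
\end{equation}
\item[(ii)] If $\cK'\subset\cK_\varphi$ has small codimension, then there is an orthogonal projection $\pi$ in $X$, of rank $\cO(D_h)$, such that
\[
\dist_X(v,\cK')\le Ch^{-1/2}\|P_\varphi v\|_{-1}+\|\pi v\|_X,\quad v\in H^1_0(B).
\]
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $\chi_1\in C_0^\infty(B)$ equal $1$ near $\overline\Omega$. For $v\in\cK_\varphi$, formula \eqref{eq_form} gives $\|P_\varphi(\chi_1v)\|_{-1}\le Ch\|v\|_X$. We require that $\chi_1v$ belong to the subspace of Lemma \ref{lem_count} with $\varepsilon=1$. Then $\tn{\chi_1v}\le Ch^{1/2}\|v\|_X$. The two bounds of Lemma \ref{lem_point} show that
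\[
h^{-n}\|v\|^2_{L^2(B(x,h))}\le Ch^{1-n}|\log h|\,\|v\|^2_X,\quad x\in\Omega.
\]
The function $m^{-1}e^{\varphi/h}$ varies by a bounded factor on $B(x,h)$, so \eqref{eq_sup} follows from \eqref{eq_DG}.

(ii) Regard $P=P_\varphi$ as an operator from $X$ to the dual of $H^1_0(B)$, with semiclassical norms. For $w\in H_0^1(B)$ we have $\|P^tw\|_{X^*}\ge\|P_{-\varphi}w\|_{-1}$. By Proposition \ref{prop_Carleman} and the min--max principle, the spectral projection of $PP^*$ for $[0,h/C)$ has rank $\cO(D_h)$ when $C$ is large. By the polar decomposition, so does the spectral projection of $P^*P$ for $(0,h/C)$. Let $\pi$ be the sum of the latter and the projection onto $\cK_\varphi\ominus\cK'$. The component of $v$ orthogonal to both $\cK'$ and the range of $\pi$ lies in the spectral subspace for $[h/C,\infty)$. Its norm is therefore at most $Ch^{-1/2}\|P_\varphi v\|_{-1}$.
\end{proof}

The last result of this section compares two conductivities $\gamma_1,\gamma_2\in L^\infty_+(\Omega)\cap H^s(\Omega)$. They are extended separately, with corresponding functions $m_1,m_2$. For $u\in H^1(\Omega)$ with $\div(\gamma_1\nabla u)=0$, let $Tu$ be defined by
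\[
\div(\gamma_2\nabla Tu)=0\text{ in }\Omega,\quad Tu-u\in H^1_0(\Omega).
\]

\begin{prop}\label{prop_transfer}
Assume that $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$. Let $\varphi,\widetilde\varphi$ be pseudoconvex weights with $0\le\varphi+\widetilde\varphi\le\delta$ on $\Omega$, and let $\cK_\varphi$ be defined using $\gamma_1$. For $v$ in a subspace of $\cK_\varphi$ of small codimension, the function $u=m_1^{-1}e^{\varphi/h}v$ satisfies
\begin{equation}\label{eq_transfer}
\|e^{-\varphi/h}Tu\|_{L^2(\Omega)}\le Ch^{-1/2}e^{\delta/h}\|v\|_X.
\end{equation}
\end{prop}

\begin{proof}
The equality $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$ implies that
\[
\int_\Omega\gamma_2\nabla(Tu-u)\cdot\nabla\psi\,dx=\int_\Omega(\gamma_1-\gamma_2)\nabla u\cdot\nabla\psi\,dx
\]
for all $\psi\in H^1(\Omega)$. Extend $w=m_2e^{\widetilde\varphi/h}(Tu-u)$ by zero to an element of $H^1_0(B)$. Taking $\psi=m_2^{-1}e^{\widetilde\varphi/h}z$ with $z\in H^1(\R^n)$, we find that
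\[
\|P_{-\widetilde\varphi}w\|_{-1}\le Ce^{\delta/h}\|v\|_X,
\]
where the operator is that of $\gamma_2$. We require that $w$ belong to the subspace given by Proposition \ref{prop_Carleman} for $\gamma_2$ and $\widetilde\varphi$. Then $\|w\|_0\le Ch^{-1/2}e^{\delta/h}\|v\|_X$, and \eqref{eq_transfer} follows since $-\varphi\le\widetilde\varphi$ on $\Omega$.
\end{proof}

\section{Gaussian wave packets and construction of solutions}\label{sec_packets}

For $\xi\in\R^n\setminus\{0\}$, let $S_\xi=\{\omega\in\R^n:\omega\cdot\xi=0,\ |\omega|=|\xi|\}$. This is a sphere of dimension $n-2$, which we equip with normalized measure $d\omega$.

Let $\varphi$ be a pseudoconvex weight, let $y\in\overline\Omega$ and $\omega\in S_{\nabla\varphi(y)}$, and put $\zeta=\nabla\varphi(y)+i\omega$, so that $\zeta\cdot\zeta=0$. Let $\pi^\perp$ be the orthogonal projection onto the complement of the plane spanned by $\nabla\varphi(y)$ and $\omega$. Define the complex symmetric matrix
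\[
Q=\frac{\varphi''(y)\overline\zeta\cdot\overline\zeta}{2|\nabla\varphi(y)|^4}\,\zeta\otimes\zeta-K\pi^\perp.
\]
Then $Q\zeta=0$. On the plane just mentioned, $\Re Q$ is the trace free part of the restriction of $\varphi''(y)$. This restriction has positive trace by \eqref{eq_pseudo}. We may therefore fix $K$ so large that $\varphi''(y)-\Re Q$ is positive definite, uniformly in $y$ and $\omega$.

Let $\chi_0\in C_0^\infty(\R^n)$ equal $1$ near $0$ and have sufficiently small support. The wave packet $b=b_{y,\omega}\in C_0^\infty(B)$ is
\begin{equation}\label{eq_packet}
b(x)=h^{-n/4}\chi_0(x-y)\exp\frac{\varphi(y)-\varphi(x)+\zeta\cdot(x-y)+\frac12Q(x-y)\cdot(x-y)}{h}.
\end{equation}
By Taylor's formula, there is $c_0>0$ such that
\begin{equation}\label{eq_profile}
b(x)=h^{-n/4}e^{i\omega\cdot(x-y)/h}\,\widetilde b\Big(\frac{x-y}{h^{1/2}}\Big),\quad|\p^\alpha\widetilde b(z)|\le C_\alpha e^{-2c_0|z|^2},
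\end{equation}
uniformly in all parameters. The components of $h\nabla b$ have the same form. Put $G(x)=h^{-n/4}e^{-c_0|x-y|^2/h}$. Since $(\zeta+Qz)\cdot(\zeta+Qz)=Qz\cdot Qz=\cO(|z|^2)$, differentiation of \eqref{eq_packet} gives
\begin{equation}\label{eq_quasi}
|b|+|h\nabla b|\le CG,\quad|h\nabla b+(\nabla\varphi-\zeta)b|\le Ch^{1/2}G,\quad|P^0_\varphi b|\le ChG.
\end{equation}

\begin{lem}\label{lem_Bessel}
For $w\in X$ and $y\in\Omega$ we have
\[
\int|(b_{y,\omega},w)_X|^2d\omega\le Ch^{\frac{n-2}{2}}\int_Be^{-2c_0|x-y|^2/h}\big(|w|^2+|h\nabla w|^2\big)dx.
\]
Consequently, $\int_\Omega\int|(b_{y,\omega},w)_X|^2d\omega\,dy\le Ch^{n-1}\|w\|_X^2$.
\end{lem}

\begin{proof}
Fix $|\alpha|\le1$ and let $f_\omega=e^{c_0|x-y|^2/h}(h\p)^\alpha b_{y,\omega}$. By \eqref{eq_profile} and integration by parts,
\[
|(f_\omega,f_{\omega'})_{L^2}|\le C(1+h^{-1/2}|\omega-\omega'|)^{-n}.
\]
The integral of the right hand side over $\omega'$ is $\cO(h^{(n-2)/2})$. By Schur's test, the map $f\mapsto(f,f_\omega)_{L^2}$ from $L^2(B)$ to $L^2(d\omega)$ has squared norm $\cO(h^{(n-2)/2})$. We apply this to $f=e^{-c_0|x-y|^2/h}(h\p)^\alpha w$. Integration in $y$ gives a further factor $h^{n/2}$.
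\end{proof}

We write $\mathcal Dv=h\nabla v+(\nabla\varphi-\beta)v$, so that
\[
h\nabla(m^{-1}e^{\varphi/h}v)=m^{-1}e^{\varphi/h}\mathcal Dv,
\]
and we set
\[
\eta=h^{n-1}D_h=h^{2s-1}|\log h|,\quad L=h^{-n/2}|\log h|.
\]
The assumption $s>1/2$ ensures that $\eta$ is bounded by a positive power of $h$.

\begin{prop}\label{prop_solutions}
Let $\cK'\subset\cK_\varphi$ be a subspace of small codimension on which \eqref{eq_sup} holds. Let $v=v_{y,\omega}$ be the orthogonal projection in $X$ of $b=b_{y,\omega}$ onto $\cK'$. Then $\|v\|_X\le C$, and
\begin{gather}
\int_\Omega\int\Big(\|v-b\|^2_{L^2(B)}+\|\mathcal Dv-\zeta b\|^2_{L^2(B)}\Big)d\omega\,dy\le C\eta,\label{eq_mean}\\
\int\big(|v(x)|^2+|b(x)|^2\big)d\omega\le CL,\quad x,y\in\Omega.\label{eq_pointmean}
\end{gather}
\end{prop}

\begin{proof}
We have $\|v\|_X\le\|b\|_X\le C$. Since $\int G(x)^2dy\le C$ for each $x$, the estimates \eqref{eq_sigma}, \eqref{eq_W}, and \eqref{eq_quasi} give
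\[
\int_\Omega\int\Big(h^{-1}\|P_\varphi b\|_{-1}^2+\|\mathcal Db-\zeta b\|^2_{L^2}\Big)d\omega\,dy\le C(h+h^{2s-1}).
\]
Let $\pi$ be as in Proposition \ref{prop_kernel} (ii). Applying Lemma \ref{lem_Bessel} to an orthonormal basis of its range, we get
\[
\int_\Omega\int\|\pi b\|_X^2\,d\omega\,dy\le Ch^{n-1}D_h=C\eta.
\]
Hence the integral of $\|v-b\|^2_X=\dist_X(b,\cK')^2$ is $\cO(\eta)$. This proves \eqref{eq_mean}, because $\mathcal D:X\to L^2(B)$ is uniformly bounded.

By \eqref{eq_sup}, evaluation at $x\in\Omega$ is represented on $\cK'$ by some $k_x\in\cK'$ with $\|k_x\|_X^2\le Ch^{1-n}|\log h|$. Thus $v(x)=(b,k_x)_X$, and Lemma \ref{lem_Bessel} gives \eqref{eq_pointmean} for $v$. For $b$ it follows from \eqref{eq_quasi}.
\end{proof}

\section{Proof of Proposition \ref{prop_density}}\label{sec_density}

\subsection{Choosing the frequencies}
In $\R^3\subset\R^n$, consider the vertices of a regular tetrahedron,
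\[
\xi_1^0=\tfrac{(1,1,1)}{\sqrt3},\quad \xi_2^0=\tfrac{(1,-1,-1)}{\sqrt3},\quad \xi_3^0=\tfrac{(-1,1,-1)}{\sqrt3},\quad \xi_4^0=\tfrac{(-1,-1,1)}{\sqrt3}.
\]
Let $\omega_1^0=-\omega_2^0=(0,1,-1)/\sqrt2$ and $\omega_3^0=-\omega_4^0=(0,1,1)/\sqrt2$. The vectors $\zeta_j^0=\xi_j^0+i\omega_j^0$ have sum zero and belong to the cone
\[
\mathcal C=\{\zeta\in\C^n\setminus\{0\}:\zeta\cdot\zeta=0\}.
\]
The four real planes spanned by $\xi_j^0,\omega_j^0$ are distinct, so the $\zeta_j^0$ are pairwise linearly independent over $\C$.

The tangent space of $\mathcal C$ at $\zeta$ is $\{z:z\cdot\zeta=0\}$. Hence the tangent spaces at any two of the $\zeta_j^0$ span $\C^n$. It follows that
\[
\mathcal Z=\{(\zeta_1,\zeta_2,\zeta_3,\zeta_4)\in\mathcal C^4:\zeta_1+\zeta_2+\zeta_3+\zeta_4=0\}
\]
is a manifold near $\zeta^0$, and that its projection to any two of the four factors is a submersion there. Let $\mu$ be a probability measure on $\mathcal Z$ with a smooth density, supported sufficiently close to $\zeta^0$. Write $\zeta_j=\xi_j+i\omega_j$ and $d\zeta_j=d\omega_j\,d\xi_j$. Then
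\begin{equation}\label{eq_pair}
\text{for $j\ne k$, the law of $(\zeta_j,\zeta_k)$ has a bounded density with respect to $d\zeta_j\,d\zeta_k$.}
\end{equation}
The means $z_j=\int\zeta_j\,d\mu$ are nonzero and have sum zero.

\subsection{Choosing the weights}
For $d\in\R^n$ in a small ball $U_j$ centered at $\xi_j^0$, let
\[
\ell_d(x)=-R\log|d-x/R|,\quad\varphi_d=\ell_d+\frac\kappa2\ell_d^2,\quad\widetilde\varphi_d=-\ell_d+\frac\kappa2\ell_d^2.
\]
With $z=d-x/R$ we have
\[
\nabla\ell_d=\frac{z}{|z|^2},\quad\ell_d''=\frac{1}{R|z|^2}\Big(2\frac{z\otimes z}{|z|^2}-I\Big).
\]
The Hessian $\ell_d''$ has zero trace on every plane containing $\nabla\ell_d$. Thus for both $\varphi_d$ and $\widetilde\varphi_d$, the expression in \eqref{eq_pseudo} equals $\kappa|\nabla\ell_d\cdot\zeta|^2$, which is positive for small $\kappa>0$. On the other hand, $\sum_j\xi_j^0\otimes\xi_j^0$ is $4/3$ times the projection onto $\R^3$, and so
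\[
\sum_{j=1}^4(2\xi_j^0\otimes\xi_j^0-I)\le-\frac43I.
\]

We fix the balls $U_j$ small, then $R$ large, and then $\kappa_0$ small, so that the following statements hold for $0<\kappa\le\kappa_0$.
\begin{itemize}
\item[(a)] After being cut off to affine functions outside $2B$, the functions $\varphi_d$ and $\widetilde\varphi_d$ are pseudoconvex weights, uniformly in $d\in U_j$ for fixed $\kappa$.
\item[(b)] We have $0\le\varphi_d+\widetilde\varphi_d\le C_1\kappa$ on $B$, with $C_1$ independent of $\kappa$.
\item[(c)] We have $\sum_j\varphi''_{d_j}\le-R^{-1}I$ on $B$, for all $d_j\in U_j$.
\item[(d)] For $y\in\overline\Omega$, the map $d\mapsto\nabla\varphi_d(y)$ is a diffeomorphism from $U_j$ onto a set containing a fixed neighborhood $U_j'$ of $\xi_j^0$, with uniform $C^1$ bounds for it and its inverse.
\end{itemize}
Here (d) holds because the map is $C^1$ close to $d\mapsto d/|d|^2$. We take $\mu$ supported where $\xi_j\in U_j'$, and integrals in $d\zeta_j$ are restricted to this set. From now on $\kappa$ is fixed, and constants other than $R$ and $C_1$ may depend on it.

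For each $d$, choose a subspace $\cK'_d\subset\cK_{\varphi_d}$ of small codimension on which \eqref{eq_sup} holds. The choice can be made piecewise continuous in $d$. Indeed, if $|d-d'|\le Ch$, multiplication by $e^{(\varphi_{d'}-\varphi_d)/h}$ is an isomorphism of $X$ which maps $\cK_{\varphi_{d'}}$ onto $\cK_{\varphi_d}$ and is uniformly bounded together with its inverse. We divide $U_j$ into pieces of diameter at most $h$, choose the subspace at one point of each piece, and transport it in this way. In the setting of Proposition \ref{prop_transfer}, we can arrange at the same time that \eqref{eq_transfer} holds on $\cK'_d$, with $\delta=C_1\kappa$.

\subsection{An approximate identity}
Given $y\in\Omega$ and a point of $\supp\mu$, determine $d_j$ from $\nabla\varphi_{d_j}(y)=\xi_j$, and write $\varphi_j=\varphi_{d_j}$. Let $Q_j$, $b_j$, $v_j$ be the objects associated in Section \ref{sec_packets} with $\varphi_j$, $y$, $\omega_j$, and $\cK'_{d_j}$. They depend only on $(y,\zeta_j)$. Define
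\begin{equation}\label{eq_uj}
u_j=m^{-1}e^{(\varphi_j-\varphi_j(y))/h}v_j\in\cH_\gamma.
\end{equation}
The function $\Phi=\sum_j(\varphi_j-\varphi_j(y))$ vanishes at $y$ together with its gradient. By (c),
\begin{equation}\label{eq_peak}
\Phi(x)\le-\frac{|x-y|^2}{2R},\quad x\in B.
\end{equation}
The matrix $\mathcal Q=\sum_jQ_j$ satisfies $\Re\mathcal Q\le\Phi''(y)\le-R^{-1}I$. Therefore the Gaussian integral $J=\int_{\R^n}e^{\mathcal Qz\cdot z/2}dz$ is bounded and bounded away from zero. For $f\in C_0(\Omega)$, that is, $f$ continuous with compact support, set
\begin{equation}\label{eq_F}
F_h=h^{n/2}\int_\Omega\int f(y)\gamma(y)^2J^{-1}\,u_1u_2u_3u_4\,d\mu\,dy.
\end{equation}
Let $F_h^k$ be the same integral with $u_k$ replaced by $h\nabla u_k$. These are Bochner integrals in $L^2(\Omega)$.

\begin{lem}\label{lem_identity}
As $h\to0$, we have $F_h\to f$ in $L^2(\Omega)$ and $F_h^k\to fz_k$ in $L^1(\Omega;\C^n)$.
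\end{lem}

\begin{proof}
Let $\widehat F_h$ and $\widehat F_h^k$ be obtained by replacing each $v_j$ by $b_j$, and $\mathcal Dv_k$ by $\zeta_kb_k$. Since $\sum_j\zeta_j=0$, formula \eqref{eq_packet} gives
\[
\widehat F_h(x)=\frac{h^{-n/2}}{m(x)^4}\int_\Omega\int f(y)\gamma(y)^2J^{-1}\chi_0(x-y)^4e^{\frac{1}{2h}\mathcal Q(x-y)\cdot(x-y)}d\mu\,dy.
\]
The integrand for $\widehat F_h^k$ has the extra factor $\zeta_k$. These functions are uniformly bounded. As $\mathcal Q$ is continuous in $(y,\zeta)$, they converge to $f(x)$ and $f(x)z_k$, respectively, at each Lebesgue point $x\in\Omega$ of $\gamma$. Hence they converge in $L^2(\Omega)$.

To estimate the errors, let $w_k$ stand for either $v_k$ or $b_k$. By \eqref{eq_pair} and \eqref{eq_pointmean}, for $j\ne k$, $x,y\in\Omega$, and any function $\Psi\ge0$,
\begin{equation}\label{eq_indep}
\int\Psi(\zeta_j)|w_k(x)|^2d\mu\le CL\int\Psi(\zeta_j)\,d\zeta_j.
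\end{equation}
Let $r_j$ stand for either $v_j-b_j$ or $\mathcal Dv_j-\zeta_jb_j$. We change variables from $\xi_j$ to $d_j$ using (d), and apply \eqref{eq_mean} for each fixed $d_j$. This gives
\[
\int_\Omega\int\|r_j\|^2_{L^2(\Omega)}d\zeta_j\,dy\le C\eta.
\]
Together with \eqref{eq_indep}, this shows that for $j\ne k$,
\[
\int_\Omega\int\|r_jw_k\|^2_{L^2(\Omega)}d\mu\,dy\le CL\eta,\qquad\int_\Omega\int\|w_jw_k\|^2_{L^2(\Omega)}d\mu\,dy\le CL.
\]

Now replace the four factors one at a time, starting with the differentiated factor if there is one. Since $\Phi\le0$, each error in the integrand is bounded by $C|r_iw_j|\,|w_kw_l|$, where $\{i,j,k,l\}=\{1,2,3,4\}$. By the Cauchy--Schwarz inequality,
\[
\|F_h-\widehat F_h\|_{L^1}+\|F^k_h-\widehat F^k_h\|_{L^1}\le Ch^{n/2}L\eta^{1/2}=C\eta^{1/2}|\log h|\to0.
\]

Finally, \eqref{eq_indep} and \eqref{eq_pointmean} give $\int|v_jv_k(x)|^2d\mu\le CL^2$ for $j\ne k$, and therefore $\int|v_1v_2v_3v_4(x)|\,d\mu\le CL^2$. In view of \eqref{eq_peak}, we get $|F_h|\le Ch^nL^2=C|\log h|^2$ on $\Omega$. It follows that
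\[
\|F_h-\widehat F_h\|^2_{L^2}\le C\eta^{1/2}|\log h|^3\to0.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}
The function $F_h$ belongs to the closed span of the products $u_1u_2u_3u_4$ in $L^2(\Omega)$. Hence Lemma \ref{lem_identity} proves (i).

For (ii), insert \eqref{eq_uj} in \eqref{eq_density}, multiply by $h$, and integrate as in \eqref{eq_F}. We obtain
\[
\int_\Omega\Big(A\cdot\big(F_h^4+\lambda(F_h^1+F_h^2+F_h^3)\big)+hVF_h\Big)dx=0.
\]
Since $z_1+z_2+z_3=-z_4$, the limit $h\to0$ gives $(1-\lambda)\int_\Omega fA\cdot z_4\,dx=0$ for all $f\in C_0(\Omega)$. Thus $A\cdot z_4=0$ almost everywhere. The whole construction can be rotated, and finitely many rotations of the nonzero vector $z_4$ span $\C^n$. Therefore $A=0$, and then $V=0$ by (i). \qed

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_Hs}}\label{sec_main}

We work first under the assumptions of Theorem \ref{thm_Hs}. By the maximum principle, $T$ is a bijection from $\cH_{\gamma_1}$ to $\cH_{\gamma_2}$. It commutes with complex conjugation, and $T1=1$.

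\subsection{An integral identity for eight solutions}
We drop the index $j$ for a moment. Let $u,w\in\cH_\gamma$ be real and let $f=u|_{\p\Omega}$.

Suppose that $N(t)=|t|^{r-1}t$. The solution $u_\varepsilon$ of \eqref{eq_main} with boundary value $\varepsilon f$ satisfies $|u_\varepsilon|\le C\varepsilon$, so $u_\varepsilon-\varepsilon u=\cO(\varepsilon^r)$ in $H_0^1(\Omega)$. Using the equation for $w$ and dominated convergence, we get
\[
\langle\Lambda_{\gamma,q}(\varepsilon f),w|_{\p\Omega}\rangle=\varepsilon\langle\Lambda_\gamma f,w|_{\p\Omega}\rangle+\varepsilon^r\int_\Omega q|u|^{r-1}uw\,dx+o(\varepsilon^r).
\]

Suppose that $N(t)=e^t$, and let $u_\varepsilon$ have boundary value $f+\log\varepsilon$. Then $U=u_\varepsilon-\log\varepsilon$ solves $\div(\gamma\nabla U)=\varepsilon qe^U$. Hence $U\le\|f\|_{L^\infty}$ and $U-u=\cO(\varepsilon)$ in $H^1_0(\Omega)$, and
\[
\langle\Lambda_{\gamma,q}(f+\log\varepsilon),w|_{\p\Omega}\rangle=\langle\Lambda_\gamma f,w|_{\p\Omega}\rangle+\varepsilon\int_\Omega qe^uw\,dx+o(\varepsilon).
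\]

In both cases it follows that $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$. Taking $w=u$ and $w=1$, respectively, we also find that for all real $u\in\cH_{\gamma_1}$,
\begin{equation}\label{eq_norms}
\int_\Omega q_1|u|^{r+1}dx=\int_\Omega q_2|Tu|^{r+1}dx,\quad\text{or}\quad\int_\Omega q_1e^udx=\int_\Omega q_2e^{Tu}dx.
\end{equation}

We claim that $\int_\Omega q_1u^8dx=\int_\Omega q_2(Tu)^8dx$. In the exponential case, replace $u$ by $tu$ and compare the coefficients of $t^8$. If $r+1\notin\{3,4,5,6,7\}$, do the same with $1+tu$, noting that $\binom{r+1}{8}\ne0$. The values $r+1=4,6$ are excluded by $(N)$.

If $r+1\in\{3,5,7\}$, replace $u$ by $u-t$, $t\in\R$, and differentiate $r+2$ times in $t$ in the sense of distributions. This derivative of $|t|^{r+1}$ is a nonzero multiple of the Dirac measure. Hence the image of the measure $q_1dx$ under $u$ equals the image of $q_2dx$ under $Tu$, and the claim follows.

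By polarization and complex linearity, we conclude that
\begin{equation}\label{eq_eight}
\int_\Omega q_1\prod_{k=1}^8u_k\,dx=\int_\Omega q_2\prod_{k=1}^8Tu_k\,dx,\quad u_k\in\cH_{\gamma_1}.
\end{equation}

\subsection{Proof of Theorem \ref{thm_Hs}}
By \eqref{eq_eight}, the rule
\[
S(u_1u_2u_3u_4)=Tu_1\,Tu_2\,Tu_3\,Tu_4
\]
preserves scalar products from $L^2(\Omega,q_1dx)$ to $L^2(\Omega,q_2dx)$. It is thus a well defined linear isometry on the span of the products. By Proposition \ref{prop_density} (i), it extends to an isometry defined on all of $L^2(\Omega,q_1dx)$.

Let us show that
\begin{equation}\label{eq_local}
\supp Sf\subset\supp f,\quad f\in C_0(\Omega).
\end{equation}
Carry out the construction of Section \ref{sec_density} for $\gamma_1$, with subspaces $\cK'_d$ on which both \eqref{eq_sup} and \eqref{eq_transfer} hold. Apply \eqref{eq_DG} to $Tu_j$, with $u_j$ as in \eqref{eq_uj}. On compact subsets of $\Omega$ we get
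\[
|Tu_j(x)|\le Ch^{-\frac{n+1}{2}}\exp\frac{\varphi_j(x)-\varphi_j(y)+C_1\kappa}{h}.
\]
The function $SF_h$ is given by \eqref{eq_F} with $Tu_j$ in place of $u_j$. By \eqref{eq_peak},
\[
|SF_h(x)|\le Ch^{-2(n+1)}\exp\Big(\frac1h\Big(4C_1\kappa-\frac{\dist(x,\supp f)^2}{2R}\Big)\Big).
\]
Lemma \ref{lem_identity} shows that $SF_h\to Sf$ in $L^2(\Omega)$. Hence $Sf=0$ almost everywhere on the set where $\dist(x,\supp f)^2>8RC_1\kappa$. Since $S$, $R$, and $C_1$ do not depend on $\kappa$, we may let $\kappa\to0$, and \eqref{eq_local} follows.

Let $E\subset\Omega$ be an open cube. By \eqref{eq_local} and approximation in $L^2$, the function $S1_E$ vanishes almost everywhere outside $E$, while $S1_{\Omega\setminus E}$ vanishes almost everywhere in $E$. Their sum is $S1=1$, and so $S1_E=1_E$. Thus $S$ is the identity. As it is an isometry, $q_1=q_2$. Moreover,
\[
Tu=S(u\cdot1\cdot1\cdot1)=u,\quad u\in\cH_{\gamma_1},
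\]
and so $\cH_{\gamma_1}=\cH_{\gamma_2}$. \qed

\subsection{Proof of Theorem \ref{thm_main}}
We may assume that $1<p\le2$. A bounded function $\psi\in W^{1,p}(\R^n)$ satisfies $\|\psi(\cdot+y)-\psi\|^2_{L^2}\le C|y|^p$. It follows by extension that $\gamma_j\in H^s(\Omega)$ for $1/2<s<p/2$. By what has just been proved, $q_1=q_2$, $\cH_{\gamma_1}=\cH_{\gamma_2}$, and $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$.

Put $\rho=\gamma_2/\gamma_1\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$. Let $u\in\cH_{\gamma_1}$ and $Y=\gamma_1\nabla u$. Then
\begin{equation}\label{eq_two}
\div Y=0,\quad\div(\rho Y)=0.
\end{equation}
We claim that $\nabla\rho\cdot Y=0$ almost everywhere. This product need not be integrable, so we argue pointwise.

For $x_0\in\Omega$, let $M_t$ denote the mean over $B(x_0,t)$, and set
\[
\tau(x)=\rho(x)-\rho(x_0)-\nabla\rho(x_0)\cdot(x-x_0).
\]
For almost every $x_0$ we have $M_t|\tau|=o(t)$ and $M_t|\gamma_1-\gamma_1(x_0)|=\cO(t)$, by the $L^1$ differentiability of Sobolev functions \cite[Section 6.1]{EG}. Since $\tau$ and $\gamma_1$ are bounded, Lemma \ref{lem_diff} shows that for almost every $x_0$ we also have
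\[
M_t|\tau|^2=o(t),\quad M_t|Y-Y(x_0)|^2=\cO(t).
\]
Let $\psi_t(x)=t^{-n}\psi((x-x_0)/t)$, where $\psi\in C_0^\infty(B(0,1))$ has integral $1$. Test the second equation in \eqref{eq_two} with $\psi_t$ and the first with $(\rho-\tau)\psi_t$. Subtracting, we get
\[
\nabla\rho(x_0)\cdot\int\psi_tY\,dx=\int\tau Y\cdot\nabla\psi_t\,dx.
\]
The right hand side is bounded by
\[
\frac Ct\Big(|Y(x_0)|\,M_t|\tau|+(M_t|\tau|^2)^{1/2}(M_t|Y-Y(x_0)|^2)^{1/2}\Big)=o(1).
\]
Letting $t\to0$ proves the claim.

The bounded vector field $A=\nabla\rho/(1+|\nabla\rho|)$ therefore satisfies \eqref{eq_density} with $\lambda=0$ and $V=0$. By Proposition \ref{prop_density} (ii), $\nabla\rho=0$, and $\rho$ is constant since $\Omega$ is connected. Finally, $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}=\rho\Lambda_{\gamma_1}$ gives $\rho=1$. \qed

\section{Proof of Theorem \ref{thm_magn}}\label{sec_magn}

We use higher order linearization, as in \cite{KU}. Let $\nu\ge3$, and assume that $A^{(1)}_k=A^{(2)}_k$ for $k<\nu-1$ and $V^{(1)}_k=V^{(2)}_k$ for $k<\nu$. For $\nu=3$ there is nothing to assume. We have to show that
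\[
A=A^{(1)}_{\nu-1}-A^{(2)}_{\nu-1}\quad\text{and}\quad V=V^{(1)}_\nu-V^{(2)}_\nu
\]
vanish.

Let $u\in\cH_\gamma$. For small $\varepsilon\in\C$, the solutions with boundary value $\varepsilon u|_{\p\Omega}$ have expansions
\[
u^{(j)}_\varepsilon=\varepsilon u+\sum_{k\ge2}\varepsilon^kU_k^{(j)},\quad U_k^{(j)}\in H^1_0(\Omega),
\]
converging in $H^1\cap L^\infty$. The coefficient of $\varepsilon^k$ in $\mathcal B_j(u^{(j)}_\varepsilon,w)$ is the sum of $\int\gamma\nabla U_k^{(j)}\cdot\nabla w\,dx$ and of terms which involve only the earlier coefficients of the expansion, the $A_l^{(j)}$ with $l\le k-1$, and the $V_l^{(j)}$ with $l\le k$. By induction, $U^{(1)}_k=U_k^{(2)}$ for $k<\nu$.

Take $w\in\cH_\gamma$, so that $\int\gamma\nabla U^{(j)}_\nu\cdot\nabla w\,dx=0$. In the term quadratic in the magnetic potential, $A^{(j)}_{\nu-1}$ first appears at order $\varepsilon^{\nu+2}$. Comparing the coefficients of $\varepsilon^\nu$ in the two Dirichlet--to--Neumann maps therefore gives
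\[
\int_\Omega\Big(i\gamma A\cdot\big(u^\nu\nabla w-\tfrac1\nu w\nabla(u^\nu)\big)+Vu^\nu w\Big)dx=0.
\]
Put $u=1+t_1u_1+t_2u_2+t_3u_3$ and $w=u_4$, and take the coefficient of $t_1t_2t_3$. We arrive at \eqref{eq_density} for the vector field $i\gamma A$, with $\lambda=-1/\nu$. Proposition \ref{prop_density} (ii) gives $A=0$ and $V=0$, which completes the induction. \qed

\begin{appendix}

\section{Well-posedness of the Dirichlet problems}\label{app_well}

Consider first \eqref{eq_main}, and let $k_0=\|f\|_{L^\infty}$. Modify $N$ by making it constant for $t\ge k_0$, and in the power case also for $t\le-k_0$. The modified function is bounded, continuous, and nondecreasing. Minimizing the associated convex functional gives a solution $u\in H^1(\Omega)$, which is bounded by \cite[Theorem 8.16]{GT}. Testing with $(u-k_0)_+$ gives $u\le k_0$, and in the power case testing with $(-u-k_0)_+$ gives $u\ge-k_0$. Thus $u$ solves \eqref{eq_main}. Uniqueness follows from the monotonicity of $N$.

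Next consider the magnetic equation. Let $\mathcal Y=H^1(\Omega)\cap L^\infty(\Omega)$, and give its trace space the quotient norm. For small $\mathsf a\in L^\infty(\Omega;\C^n)$ and $\mathsf c\in L^\infty(\Omega;\C)$, the linear problem
\[
\int_\Omega\big(\gamma(\nabla u+i\mathsf au)\cdot(\nabla w-i\mathsf aw)+\mathsf cuw\big)dx=0,\quad w\in H_0^1(\Omega),\qquad u|_{\p\Omega}=f,
\]
has a unique solution $u=\mathcal S(\mathsf a,\mathsf c)f\in H^1(\Omega)$. It is given by a Neumann series and is holomorphic in $(\mathsf a,\mathsf c,f)$. For $k>\|f\|_{L^\infty}$, test with $w=\overline u\,(|u|-k)_+/|u|$ and take real parts. After absorbing the first order terms, we get
\[
\int_{\{|u|>k\}}\big|\nabla|u|\big|^2dx\le C\int_{\{|u|>k\}}|u|^2dx.
\]
De Giorgi's iteration \cite[Chapter 2]{LU} now gives $\|u\|_{L^\infty}\le C(\|f\|_{L^\infty}+\|u\|_{L^2})$. By the Cauchy estimates, $\mathcal S(\mathsf a,\mathsf c)f$ is therefore holomorphic with values in $\mathcal Y$.

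The nonlinear problem is the equation
\[
u=\mathcal S\big(A(\cdot,u),V(\cdot,u)/u\big)f.
\]
Its right hand side is holomorphic in $(f,u)$ near $(0,0)$ and vanishes for $f=0$. The holomorphic implicit function theorem gives, for small $f$, a unique small solution $u\in\mathcal Y$, which depends holomorphically on $f$.

\section{Pointwise regularity of gradients}\label{app_diff}

The following lemma is proved by the standard Campanato iteration. As before, $M_t$ is the mean over $B_t=B(x_0,t)$.

\begin{lem}\label{lem_diff}
Let $\gamma\in L^\infty_+(\Omega)$ and $u\in\cH_\gamma$. Let $x_0\in\Omega$ be a Lebesgue point of $\nabla u$ at which $M_t|\gamma-\gamma(x_0)|=\cO(t)$. Then $M_t|\nabla u-\nabla u(x_0)|^2=\cO(t)$ as $t\to0$.
\end{lem}

\begin{proof}
Write $[w]_t=(M_t|w|^2)^{1/2}$ and $\gamma'=\gamma-\gamma(x_0)$. Since $\gamma$ is bounded, $[\gamma']_t\le Ct^{1/2}$. The vectors $a_t=M_t\nabla u$ are bounded and tend to $\nabla u(x_0)$. Put $E(t)=[\nabla u-a_t]_t$.

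On $B_t$, decompose $u-a_t\cdot x=w_1+w_2$, where $w_1\in H^1_0(B_t)$ solves $\div(\gamma\nabla w_1)=-\div(\gamma'a_t)$. Then
\[
[\nabla w_1]_t\le Ct^{1/2},\quad\div(\gamma\nabla w_2)=0,\quad[\nabla w_2]_t\le E(t)+Ct^{1/2}.
\]
By Meyers' theorem \cite{Me}, there is $\epsilon>0$ such that $(M_{t/2}|\nabla w_2|^{2+\epsilon})^{1/(2+\epsilon)}\le C[\nabla w_2]_t$. Let $w_3$ be the harmonic function on $B_{t/2}$ with the same trace as $w_2$. We have $\gamma(x_0)\Delta(w_2-w_3)=-\div(\gamma'\nabla w_2)$, and H\"older's inequality gives
\[
[\nabla(w_2-w_3)]_{t/2}\le C[\gamma'\nabla w_2]_{t/2}=o(1)[\nabla w_2]_t,\quad t\to0.
\]
Using the interior estimate for the second derivatives of $w_3$, we obtain for $0<\theta<1/4$,
\[
E(\theta t)\le\big(C\theta+\theta^{-n/2}o(1)\big)E(t)+C_\theta t^{1/2}.
\]
Fix $\theta$ with $C\theta\le\theta^{1/2}/4$. For small $t$ the factor in front of $E(t)$ is at most $\theta^{1/2}/2$, and iteration gives $E(t)=\cO(t^{1/2})$. Finally, $|a_t-a_{t/2}|\le CE(t)$, and summing over dyadic radii gives $|a_t-\nabla u(x_0)|=\cO(t^{1/2})$.
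\end{proof}

\end{appendix}

\end{document}
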